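\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\newtheorem{thm}{Theorem}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}

\begin{document}
\title{The three-colour Ramsey number of every path}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Faudree and Schelp conjectured in 1975 that the three-colour Ramsey number of the path on $n$ vertices is $2n-1$ for odd $n$ and $2n-2$ for even $n$. This was known for $n\leq 9$, and Gy\'arf\'as, Ruszink\'o, S\'ark\"ozy and Szemer\'edi used the Regularity Lemma to prove it for sufficiently large $n$. We prove the conjecture for every $n$. The main tool is a structure theorem for connected graphs with no long path, which replaces the Tutte--Berge formula and applies directly to the colour classes.
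\end{abstract}

\section{Introduction}

Let $P_n$ be the path on $n$ vertices. The Ramsey number $R_k(P_n)$ is the least $N$ such that every $k$-edge colouring of $K_N$ contains a monochromatic $P_n$. A classical theorem settles the case of two colours.

\begin{thm}[Gerencs\'er and Gy\'arf\'as \cite{GG}]
For all $n\geq 2$, we have $R_2(P_n)=\lfloor 3n/2\rfloor-1$.
\end{thm}

In 1975, Faudree and Schelp \cite{FS} proposed a formula for three colours.

\begin{conj}\label{conj}
For all $n\geq 1$, we have $R_3(P_n)=2n-1$ if $n$ is odd, and $R_3(P_n)=2n-2$ if $n$ is even.
\end{conj}

Two standard colourings show that these values cannot be lowered. If $n=2m+1$, take four classes of order $m$, and give each of the three ways of pairing up the classes its own colour. However we colour the edges inside the classes, every monochromatic component has order $2m$. If $n=2m$, take classes of orders $m-1$, $m-1$ and $2m-1$, and give each edge the index of the first class that it meets. Then no monochromatic path has more than $2m-1$ vertices.

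Figaj and \L uczak \cite{FL} showed that $R_3(P_n)=(2+o(1))n$, and the exact value for long paths was found in \cite{GRSS}.

\begin{thm}[Gy\'arf\'as, Ruszink\'o, S\'ark\"ozy and Szemer\'edi \cite{GRSS}]
Conjecture \ref{conj} holds for all sufficiently large $n$.
\end{thm}

The proof uses the Regularity Lemma and gives no reasonable bound on $n$. At the other end of the range, Dybizba\'nski, Dzido and Radziszowski \cite{DDR} completed the cases $n\leq 9$, leaving $P_{10}$ as the first open case.

The restriction to large graphs is common in this area. Scott and White \cite{SW} proved that a $2$-edge coloured graph of order $N$ and minimum degree at least $\frac34N$ has a monochromatic cycle of length $(\frac23-o(1))N$, and they asked about exact bounds and about more colours. Their exact conjecture on the circumference was proved for large $N$ in \cite{BKLL}, and an asymptotic result for even cycles in three colours was obtained in \cite{LR}. All of this work follows the method of \L uczak \cite{L}: one passes to a reduced graph, where long paths become connected matchings and can be studied by matching theory.

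We will work with the paths themselves, and so obtain the whole conjecture.

\begin{thm}\label{main}
For every $n\geq 1$,
\[
R_3(P_n)=\begin{cases}2n-1&\text{if $n$ is odd,}\\ 2n-2&\text{if $n$ is even.}\end{cases}
\]
\end{thm}

The proof needs no computation and assumes no previously known value of $R_3(P_n)$. Its main ingredient, Theorem \ref{structure}, says that a connected $P_n$-free graph on at most $2n-1$ vertices consists of the edges meeting a small set $S$, some trees, and a remainder with few edges. Each vertex of $S$ uses up two vertices of the permitted path length, and each tree uses up three. This is precise enough to prove Theorem \ref{main} by counting edges.

Section \ref{tools} lists the results that we quote. Section \ref{sec:structure} contains the structure theorem. In Section \ref{sec:main} we deduce Theorem \ref{main} from four lemmas, whose proofs are given in Section \ref{sec:lemmas}. Some open problems appear in Section \ref{sec:conclusion}.

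\section{Results used in the proof}\label{tools}

We write $|G|$ and $e(G)$ for the numbers of vertices and edges of $G$, and $p(G)$ for the number of vertices in a longest path. A graph is \emph{$P_n$-free} if $p(G)<n$. We let $x_+=\max\{x,0\}$, and $\binom x2=x(x-1)/2$ for every integer $x$.

We need two bounds on the number of edges.

\begin{thm}[Erd\H os and Gallai \cite{EG}]\label{EG}
Every graph $G$ satisfies $e(G)\leq\frac12(p(G)-1)|G|$.
\end{thm}

\begin{thm}[Faudree and Schelp \cite{FS}]\label{FS}
If $0\leq\epsilon<\ell$, then a $P_{\ell+1}$-free graph of order $\ell+\epsilon$ has at most $\binom\ell2+\binom\epsilon2$ edges.
\end{thm}

The next two theorems produce paths and cycles from degree conditions.

\begin{thm}[Bondy and Chv\'atal \cite{BC}]\label{BC}
Let $u$ and $v$ be non-adjacent vertices of $G$ with $d(u)+d(v)\geq|G|-1$. If $G+uv$ has a Hamilton path, then so does $G$.
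\end{thm}

\begin{thm}\label{bip}
Let $G$ be a bipartite graph with classes $X$ and $Y$, where $|X|\leq d$ and every vertex of $X$ has degree at least $d$.
\begin{enumerate}[(i)]
\item \emph{(Jackson \cite{J})} If $|X|\geq2$ and $|Y|\leq 2d-2$, then $G$ has a cycle containing $X$.
\item \emph{(Li, Ma and Ning \cite[Lemma 3.5]{LMN})} If $G$ is connected and $|Y|\leq 3d-3$, then $G$ has a path containing $X$.
\end{enumerate}
\end{thm}

Part (ii) rests on work of Kostochka, Luo and Zirlin \cite{KLZ}.

By a \emph{ring} we mean a cycle or a single edge. Note that in a connected graph the vertices of any two disjoint rings lie on one path: join the rings by a shortest path.

Theorem \ref{main} is trivial for $n\leq2$. It holds for $n=3$, as every vertex of a $3$-edge coloured $K_5$ meets two edges of one colour. From now on we fix $n\geq4$ and set
\[
\ell=n-1,\qquad \kappa=\frac n2,\qquad h=\lfloor\kappa\rfloor,\qquad q=\lceil\kappa\rceil,\qquad \theta=q-h.
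\]
The conjectured Ramsey number is then
\[
N=2\ell+\theta=h+3q-2.
\]
We fix a set $V$ of $N$ vertices. Every graph in the statements below has its vertex set contained in $V$, but need not span $V$.

\section{Connected graphs with no long path}\label{sec:structure}

We shall decompose up to three graphs at once, since the choices made for them have to be compatible.

\begin{thm}\label{structure}
Let $G_i$, for $i\in I\subseteq\{1,2,3\}$, be connected $P_n$-free graphs. Then for each $i\in I$ there are a set $S_i\subseteq V(G_i)$ and trees $T_{i,1},\dots,T_{i,j_i}\subseteq G_i$, where $j_i\geq0$, with the following properties.
\begin{enumerate}[(a)]
\item The number $\rho_i=\kappa-1-|S_i|$ is non-negative, and every vertex of $S_i$ has degree greater than $\ell$ in $G_i$.
\item At most $\ell\rho_i-\frac32\ell j_i+\lambda_i$ edges of $G_i-S_i$ lie in none of the trees $T_{i,a}$. Here $\lambda_i=0$ if $j_i=0$, and $\lambda_i=\frac12(|G_i|-n)$ otherwise.
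\item Each $T_{i,a}$ has a vertex, its root, which lies in no $T_{i,b}$ with $b>a$ and in none of the sets $S_k$, $k\in I$.
\end{enumerate}
\end{thm}

There are two ingredients. The first handles graphs whose longest cycle is almost as long as their longest path, using the familiar argument about successors on a cycle (see, for example, \cite{CE}).

\begin{lemma}\label{terminal}
Let $G$ be a connected $P_n$-free graph with $|G|>\ell$, and let $p=p(G)$. If $G$ is a star or has a cycle of length at least $p-1$, then there is a set $S$ with $|S|\leq\frac12(p-1)$ and
\[
e(G-S)\leq\ell\left(\tfrac12(p-1)-|S|\right).
\]
\end{lemma}

\begin{proof}
For a star, take its centre. Otherwise let $C$ be a longest cycle, and $c$ its length. Since $G$ is connected and $|G|>p$, we have $c=p-1$, and $G-V(C)$ has no edges. Let $S$ consist of the vertices of $C$ with a neighbour outside $C$. Orient $C$, and write $u^+$ for the successor of $u$.

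Let $u,w\in S$ be distinct. If $w=u^+$, or if $u^+w^+$ is an edge, then there is a $u$--$w$ path with vertex set $V(C)$. Adding outside neighbours of $u$ and $w$ gives a cycle of length $p$ or a path on $p+1$ vertices, and both are impossible. Thus the successors of $S$ form an independent set disjoint from $S$. With $s=|S|$, we obtain $2s\leq c$ and
\[
e(G-S)\leq\binom{c-s}2-\binom s2=\tfrac12(c-1)(c-2s)\leq\tfrac12\ell(c-2s).\qedhere
\]
\end{proof}

The second ingredient is the operation of Kelmans \cite{K}. It is known not to lengthen paths or cycles, and operations of this kind have been used for extremal problems on cycles in \cite{FLW,GH,LN}. We include the short argument.

\begin{lemma}\label{switch}
Let $v$ be a vertex of a connected graph $G$. There is a spanning tree $T$ of $G$, containing every edge at $v$, with the following property. Form $G'$ from $G$ by deleting $E(T)$ and then joining $v$ to all other vertices. Then $p(G')\leq p(G)$, and for every cycle of $G'$ there is a cycle of $G$ which is at least as long.
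\end{lemma}

\begin{proof}
Start with $F=G$. While $v$ is not adjacent to all other vertices, choose a neighbour $u$ of $v$ which has a neighbour $w\neq v$ not adjacent to $v$. For all such $w$, replace $uw$ by $vw$, and call the result $F'$. The edges deleted during this process, together with the original edges at $v$, form the tree $T$. It suffices to examine one step.

Note that every neighbour of $u$ in $F'$, other than $v$, is adjacent in $F$ to both $u$ and $v$. Let $Z$ be a cycle of $F'$ with an edge $av\notin E(F)$, so that $au\in E(F)$. Let $b$ be the other neighbour of $v$ on $Z$. We obtain a cycle of $F$ containing $V(Z)$ as follows.
\begin{itemize}
\item If $u\notin V(Z)$, replace $avb$ by $aub$ or by $auvb$.
\item If $u\in V(Z)$, and either $b=u$ or $bu\in E(F)$, interchange $u$ and $v$.
\item Otherwise $bv\in E(F)$ and $Z=avb\dots cud\dots a$. Take $auc\dots bvd\dots a$.
\end{itemize}
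For paths, apply this argument after adding to $F$ and $F'$ a new vertex joined to all others.
\end{proof}

\begin{proof}[Proof of Theorem \ref{structure}]
We maintain a connected subgraph $K_i$ of each $G_i$, starting with $K_i=G_i$. If $|K_i|\leq\ell$, we call $K_i$ \emph{finished} and set $S_i=\emptyset$. If $K_i$ satisfies the hypotheses of Lemma \ref{terminal}, we also call it finished, and take $S_i$ from that lemma.

While some $K_i$ is unfinished, choose a vertex $v$ of it outside all the sets $S_k$ defined so far. This is possible, as those sets contain at most $2(\kappa-1)<\ell$ vertices. Now perform the following step on \emph{every} unfinished $K_k$ containing $v$. Apply Lemma \ref{switch} to $K_k$ and $v$, record the resulting tree with root $v$, and delete $v$ and the edges of the tree. Replace $K_k$ by the component with more than $\ell$ vertices if there is one, and otherwise by a component containing a longest path. After this, $v$ cannot enter any later tree or any set $S_k$, so (c) holds.

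Consider one step, which replaces $K$ by $K'$. Let $L$ be the union of the other components, and let $\tau=p(K)-p(K')$. Since $K$ is unfinished, $p(K)\geq4$ and $K$ has no cycle of length greater than $p(K)-2$. In the graph of Lemma \ref{switch}, the vertex $v$ closes any non-trivial path of $K'$ into a cycle, and links any path of $K'$ to any path of $L$. Hence
\[
\tau\geq3\qquad\text{and}\qquad p(L)\leq\tau-1.
\]
Let $m=|K|-1-\max\{|K'|,\ell\}$, so that $0\leq m\leq\ell$. If $|K'|>\ell$, then $|L|=m$, and Theorem \ref{EG} gives $e(L)\leq\frac12(\tau-2)m$. If $|K'|\leq\ell$, then $p(L)\leq p(K')$ and $|L|=\ell-|K'|+m$, so the same theorem gives
\[
e(K')+e(L)\leq\tfrac12\ell(p(K')-1)+\tfrac12(\tau-2)m.
\]
In both cases we use $\frac12(\tau-2)m\leq\frac12\ell\tau-\frac32\ell+\frac12m$.

Now sum over the steps performed on $G_i$. If the final graph $K_i$ has more than $\ell$ vertices, add the bound of Lemma \ref{terminal}. The numbers $\tau$ sum to $p(G_i)-p(K_i)$, and if $j_i\geq1$ then the numbers $m$ sum to at most $|G_i|-n$. As $\frac12(p(G_i)-1)\leq\kappa-1$, this proves (b). If $j_i=0$ and $|G_i|\leq\ell$, then (b) is trivial.

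Finally, remove from $S_i$ every vertex of degree at most $\ell$ in $G_i$. Each removal increases $\rho_i$ by one and exposes at most $\ell$ edges, so (b) and (c) remain true, and (a) holds.
\end{proof}

We will mostly use the theorem in the following form. Define
\[
f(j,z)=j(z-\kappa)-\tfrac12j^2,\qquad\text{so that}\qquad f(j,z)\leq\tfrac12(z-\kappa)_+^2\quad\text{for } j\geq0.
\]
Note also that $\lambda_i\leq\frac12(N-n)=\frac12(\ell-1+\theta)\leq\frac12\ell$.

\begin{corollary}\label{count}
In the setting of Theorem \ref{structure}, the following hold.
\begin{enumerate}[(i)]
\item Let $U\subseteq V\setminus S_i$ contain $V\setminus\bigcup_kS_k$, and suppose $|U\cap V(G_i)|\leq\ell+z$. Then $e(G_i[U])\leq\ell\rho_i+\lambda_i+f(j_i,z)$.
\item If $z\leq\kappa$, then $\lambda_i+f(j_i,z)\leq\left(z-1-\frac12(N-|G_i|)\right)_+$.
\item If $2,3\in I$ and $U=V\setminus(S_2\cup S_3)$ has order $\ell+z$, then
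\[
e(G_2[U])+e(G_3[U])<\ell z+(z-\kappa)_+^2.
\]
\end{enumerate}
\end{corollary}

\begin{proof}
All the roots lie in $U$. So $T_{i,a}[U]$ is a forest with at least one and at most $\ell+z-a+1$ vertices, and it has at most $\ell+z-a$ edges. Summing over $a$ and using (b) gives (i). Part (ii) is trivial for $j_i=0$, and otherwise follows from $f(j_i,z)\leq z-\kappa-\frac12$.

For (iii), we have $|S_2|+|S_3|\geq\ell+\theta-z$, and so $\rho_2+\rho_3\leq z-1-\theta$. Since $\lambda_2+\lambda_3\leq\ell-1+\theta<\ell(1+\theta)$, the claim follows from (i).
\end{proof}

\section{Existence of long monochromatic paths}\label{sec:main}

The colour classes need not be connected, and we must first put them in a form to which Theorem \ref{structure} applies. Two lemmas allow us to add edges for this purpose.

\begin{lemma}\label{codegree}
If two vertices of a $P_n$-free graph have at least $q$ common neighbours, then the graph remains $P_n$-free when they are joined.
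\end{lemma}

\begin{lemma}\label{bicliques}
Let $G$ be a connected $P_n$-free graph whose vertex set is partitioned into $A$, $B$, $C$ and $D$, with $|C|\leq|B|$ and $|D|\geq q$. Suppose that $A\cup B$ is independent, that $A$ is completely joined to $D$, and that $B$ is completely joined to $C$. Then $G$ remains $P_n$-free when all edges between $A$ and $C$ are added.
\end{lemma}

The next two lemmas contain the counting. The first deals with a colour that has a large empty cut, and the second with the case in which all such cuts are small.

\begin{lemma}\label{large}
Let $V=X\cup Y$ be a partition with $q\leq|X|\leq|Y|$. Let $G_1,G_2,G_3$ be $P_n$-free graphs such that $V(G_1)\subseteq Y$, and such that $G_2$ and $G_3$ are connected and have no edges inside $X$. Then some pair of vertices not contained in $X$ is an edge of none of the $G_i$.
\end{lemma}

\begin{lemma}\label{small}
Let $X_1,X_2,X_3\subseteq V$ be disjoint, possibly empty, sets of order less than $q$. Let $G_1,G_2,G_3$ be edge-disjoint connected $P_n$-free graphs with $V(G_i)\cap X_i=\emptyset$. Then some pair of vertices is contained in none of the $X_i$ and is an edge of none of the $G_i$.
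\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
The lower bound was given in the introduction. Suppose that the complete graph on $V$ has a $3$-edge colouring with no monochromatic $P_n$. Call a set $X$ an \emph{$i$-side} if $|X|\leq N/2$ and no edge of colour $i$ joins $X$ to $V\setminus X$. The empty set is allowed. Over all such colourings and all colours, choose a largest side $X_1$; we may assume that it is a $1$-side. As $|X_1|\leq\ell$, we may give colour $1$ to all edges inside $X_1$.

In the resulting colouring, let $X_2$ be a largest $2$-side and $X_3$ a largest $3$-side. We may assume that $|X_1|\geq|X_2|\geq|X_3|$. Let $Y_i=V\setminus X_i$, and let $G_i$ be the graph of colour $i$ on $Y_i$. If $|X_i|<q$, then $G_i$ is connected. Indeed, in that case $|Y_i|>2|X_i|$, so moving a smallest component of a disconnected $G_i$ across the cut would give a larger $i$-side.

Let $C_i=X_i\setminus X_1$ for $i=2,3$. In all but one case we will arrange, possibly after adding edges to $G_3$, that the following holds.
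\begin{itemize}
\item[($*$)] The sets $C_2$ and $C_3$ are disjoint and have order less than $q$. The graphs $G_i$ are edge-disjoint and $P_n$-free. Both $G_2$ and $G_3$ are connected, have no edges inside $X_1$, and avoid $C_2$ and $C_3$ respectively. Every pair not contained in $X_1$, $C_2$ or $C_3$ is an edge of some $G_i$.
\end{itemize}
If ($*$) holds and $|X_1|<q$, we have a contradiction to Lemma \ref{small}. Suppose that ($*$) holds and $|X_1|\geq q$. All pairs between $X_1$ and $C_2$ must be edges of $G_3$, so Lemma \ref{codegree} lets us add all pairs inside $C_2$ to $G_3$. Likewise we may add all pairs inside $C_3$ to $G_2$. This contradicts Lemma \ref{large}.

Suppose first that $X_3=\emptyset$, so that $G_3$ is connected and spans $V$. Let
\[
A=X_1\cap X_2,\quad B=X_1\setminus X_2,\quad C=X_2\setminus X_1,\quad D=Y_1\cap Y_2.
\]
All edges between $A$ and $D$, and between $B$ and $C$, have colour $3$. Also $|A|\leq|D|$ and $|C|\leq|B|$. Thus $G_3$ has a ring on $2|A|$ vertices of $A\cup D$ if $A\neq\emptyset$, and a ring on $2|C|$ vertices of $B\cup C$ if $C\neq\emptyset$. Hence $2|X_2|\leq p(G_3)$, and so $|X_2|<q$. If $A$ and $C$ are both non-empty, then $|D|=|Y_1|-|C|\geq\ell-(q-2)\geq q$, and we use Lemma \ref{bicliques} to add all pairs between $A$ and $C$ to $G_3$. Now ($*$) holds.

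We may therefore assume that all the $X_i$ are non-empty. Label each vertex by the vector in $\{0,1\}^3$ recording which of the $X_i$ contain it. The ends of an edge of colour $i$ agree in coordinate $i$, so no two labels are antipodal. There are sixteen ways to choose one vector from each antipodal pair: they give the six faces of the cube, the eight balls of radius one, and the two parity classes. The labels do not lie in a face. So either they lie in a ball, or they form a whole parity class.

Suppose that the labels lie in a ball. Let $Z_i$ be the set of vertices whose label differs from the centre in coordinate $i$. The $Z_i$ are disjoint and non-empty, and each $Z_i$ is $X_i$ or $Y_i$. In particular $|Z_1|\geq|X_1|$. If $Z_2=Y_2$, then $X_2\supseteq Z_1\cup Z_3$ is larger than $X_1$, which is impossible. Thus $Z_2=X_2$, and in the same way $Z_3=X_3$. All edges between $Z_1$ and $X_2$ have colour $3$, and $|Z_1|\geq|X_2|$, so $|X_2|<q$ and hence $|X_3|<q$. If $Z_1=X_1$, then $C_i=X_i$ for $i=2,3$. If $Z_1=Y_1$, then $X_2\cup X_3\subseteq X_1$. In either case ($*$) holds.

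Finally, suppose that the labels form a parity class. They partition $V$ into non-empty sets $V_0,\dots,V_3$, where $V_0$ is largest and all edges between $V_0$ and $V_i$ have colour $i$. Since $N\geq4q-3$, we have $|V_0|\geq q$. As $K_{h,q}$ contains $P_n$, it follows that $|V_i|\leq h-1$ for $i\geq1$. For $i=1,2,3$, let $H_i$ have vertex set $V_0\cup V_i\cup\dots\cup V_3$. Its edges are the edges of colour $i$ inside $V_0$, together with all pairs in its vertex set that meet $V_i$. These graphs are connected and partition the pairs of $V$. By Lemma \ref{small}, some $H_i$ contains $P_n$.

Delete $V_i$ from this path, and then delete end vertices as necessary, to leave at most $|V_i|+1$ paths with exactly $n-|V_i|$ vertices in total. Any remaining vertex outside $V_0$ is a trivial path. As $|V_0|+|V_i|\geq N-2(h-1)\geq n$, we can replace all such vertices by unused vertices of $V_0$. Since $n-|V_i|>|V_i|$, we can cut the paths into exactly $|V_i|+1$ pieces. Linking these through $V_i$ gives a $P_n$ of colour $i$, a contradiction.
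\end{proof}

\section{Proof of the lemmas}\label{sec:lemmas}

We begin with the two lemmas on adding edges.

\begin{proof}[Proof of Lemma \ref{codegree}]
Suppose that $G+uv$ contains a path $P$ on $n$ vertices, necessarily using $uv$. A common neighbour of $u$ and $v$ outside $P$ could be inserted between them. So all their common neighbours lie on $P$, and Theorem \ref{BC} applied to $G[V(P)]$ gives a $P_n$ in $G$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{bicliques}]
We may assume that $A$ and $C$ are non-empty. By Lemma \ref{codegree}, the graph $G^+$ obtained from $G$ by making $A$ complete is $P_n$-free. A \emph{system} is a set of at most $|A|+1$ disjoint paths in $G-A$, with at least $n-|A|$ vertices in total. Each path has two ends, which coincide if the path is trivial. An end is \emph{bad} if it is not in $D$. Observe that
\begin{equation}\label{sys}
\text{every system has three bad ends, or a path with two bad ends.}
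\end{equation}
Otherwise we could link its paths through all the vertices of $A$ to obtain a $P_n$ in $G^+$.

Suppose that adding the edges between $A$ and $C$ to $G$ creates a $P_n$. Deleting $A$ from it leaves a system with at most two ends in $B$, no two of them on the same path. Among all systems with this property, take one with the fewest bad ends. By \eqref{sys}, one of its paths, $Q$ say, has an end $c\in C$.

No other path has an end $b\in B$, since we could add the edge $bc$. No other path has an edge $bd$ with $b\in B$ and $d\in D$, since we could replace it by $bc$. The system has at most $2|C|-1<2|B|$ edges between $B$ and $C$. So some $b^*\in B$ is unused, or is an end, or lies on an edge of the system going to $D$.

If a second path has an end in $C$, then the previous paragraph applies to it as well. In that case $b^*$ is unused, and we could join the two paths through $b^*$. Hence all bad ends belong to $Q$, and by \eqref{sys} both ends of $Q$ are bad. If one of them is in $B$, then $V(Q)$ spans a ring. Suppose that both are in $C$. If $Q=c\dots db\dots c'$ with $d\in D$ and $b\in B$, we could replace $db$ by $cb$. So $Q$ has no edge between $B$ and $D$, the vertex $b^*$ is unused, and $V(Q)\cup\{b^*\}$ spans a ring.

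In either case we have a ring $Z$ containing $V(Q)$ and disjoint from the other paths. There are at most $|A|$ other paths, and all their ends are in $D$. Let $W$ consist of their vertices together with $A\cup D$. If $Z$ meets $D$, opening it there gives a system contradicting \eqref{sys}. Otherwise, as $G$ is connected, it has a path $Q^*$ which contains $V(Z)$ and meets $W$ only in its last vertex $w$.

If $w$ lies on one of the other paths, cut that path at $w$ if necessary and attach $Q^*$. If $w$ is an unused vertex of $D$, simply replace $Q$ by $Q^*$. Both operations contradict \eqref{sys}. If $w\in A$, we can continue $Q^*$ through all the other paths and all of $A$, which gives a $P_n$ in $G^+$.
\end{proof}

For Lemma \ref{large} we need two further results. In both, $V=X\cup Y$ is a partition and $G$ is a $P_n$-free graph with no edges inside $X$.

\begin{lemma}\label{heavy}
If $G$ is connected and $|Y|\leq3q-3$, then at most $h-1$ vertices of $X$ have degree at least $q$.
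\end{lemma}

\begin{proof}
Suppose that $X'$ is a set of $h$ such vertices. The bipartite graph formed by the edges meeting $X'$ has at most two components. If it has one, then $X'$ lies on a path by Theorem \ref{bip}(ii). If it has two, then each has at most $2q-3$ vertices in $Y$. By Theorem \ref{bip}(i), $X'$ is then covered by two disjoint rings, and so again lies on a path of $G$.

A longest path containing $X'$ has at most $\ell-h=q-1$ other vertices, so neither of its ends is in $X'$. Since $X'$ is independent, the path has at least $2h+1\geq n$ vertices, a contradiction.
\end{proof}

The next proof combines the crossing argument behind Theorem \ref{BC} with the use of disjoint outside neighbourhoods, as in \cite{J,KLZ}.

\begin{lemma}\label{clique}
Let $R\subseteq X$, and let $\mu$ be a positive integer with $|R|+\mu\geq q+1$. Suppose that every vertex of $R$ has degree at least $\max\{q,\frac12(|Y|+\mu)\}$ in $G$. Then $G$ remains $P_n$-free when all edges inside $R$ are added.
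\end{lemma}

\begin{proof}
Call the added edges \emph{new}, and call the vertices of $X\setminus R$ \emph{light}. A path in the enlarged graph is \emph{admissible} if it has fewer than $\mu$ light vertices and one of the following holds:
\begin{itemize}
\item it has exactly $n$ vertices;
\item it has fewer than $n$ vertices, at least $q$ of which are in $X$, and it has an end which is not light.
\end{itemize}
Every admissible path uses a new edge. For otherwise it is of the second kind, and so has exactly $2q-1$ vertices, with both ends in $X$. One end is in $R$ and has a neighbour off the path, which gives a $P_n$ in $G$.

Suppose that the enlarged graph contains a $P_n$, and fix a new edge on it. If this path is not admissible, delete end vertices one at a time, keeping the fixed edge, until exactly $\mu-1$ light vertices remain. One end is now in $Y$. Insert unused vertices of $R$ at the fixed edge until the path has $n$ vertices or contains $R$. The result is admissible.

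Choose an admissible path $P$ with the fewest new edges. Subject to this, choose $P$ so that its longest run of consecutive vertices of $R$ is as long as possible. Add an auxiliary vertex $o$ adjacent to every vertex, and use it to close $P$ into a cycle $Z$. Let $F=Y\setminus V(P)$.

We will consider cycles consisting of $V(Z)$ and at most one vertex of $F$, in which every edge at $o$ either belongs to $Z$ or goes to $R$. Such a cycle yields an admissible path: delete $o$, and then delete an end if $n+1$ vertices remain. We call the cycle an \emph{improvement} if it has fewer new edges than $Z$. By the choice of $P$, there are no improvements.

Let $x_1x_2$ be the last edge of a longest run, and let $Q$ be the path $Z-x_1x_2$, directed from $x_2$ to $x_1$. Let $y_1,\dots,y_\nu$ be the vertices of $Y\cup\{o\}$ in order along $Q$, so that $\nu-1=|Y|-|F|$. The vertices strictly between $y_i$ and $y_{i+1}$ form the \emph{$i$th gap}. A gap with two or more vertices is contained in $R$.

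Let $F_1$ and $F_2$ be the sets of neighbours of $x_1$ and $x_2$ in $F$. They are disjoint, as a common neighbour would give an improvement. Put $F_0=F\setminus(F_1\cup F_2)$. Call an index $i<\nu$ \emph{crossing} if $x_1y_i$ and $x_2y_{i+1}$ are edges. Each $x_k$ has $d_G(x_k)+1-|F_k|$ neighbours among $y_1,\dots,y_\nu$, so the number of crossing indices is at least
\[
d_G(x_1)-|F_1|+d_G(x_2)-|F_2|-(\nu-1)\geq\mu+|F_0|.
\]
For a crossing index $i$, consider the cycle
\[
Z_i=x_2\,Q\,y_i\;x_1\,Q\,y_{i+1}\;x_2 .
\]
It omits only the $i$th gap and does not use $x_1x_2$, so the gap is non-empty. If the gap had two or more vertices, inserting it between $y_i$ and $x_1$ would give a longer run with the same number of new edges. So the gap is a single vertex $r_i$. Fewer than $\mu$ of these vertices are light, and hence more than $|F_0|$ of them are in $R$.

If $r_i$ has a neighbour $w\in F_1$, then inserting $r_iw$ between $y_i$ and $x_1$ turns $Z_i$ into an improvement. If it has a neighbour $w\in F_2$, we insert $r_iw$ between $y_{i+1}$ and $x_2$ instead. If $i<j$ are crossing and $r_i$ and $r_j$ have a common neighbour $w\in F$, then
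\[
x_2\,Q\,r_i\;w\;r_j\,Q\,x_1\;y_j\,Q\,y_{i+1}\;x_2
\]
is an improvement. So the neighbourhoods of the $r_i$ in $F$ are disjoint subsets of $F_0$, and some $r_i\in R$ has no neighbour in $F$.

Counting $o$, this vertex has at least $q+1$ neighbours on $Z_i$ which are not in $X$. As $Z_i$ has at most $n\leq2q$ vertices, two of these neighbours are consecutive. Inserting $r_i$ between them gives an improvement, a contradiction.
\end{proof}

We can now prove the two counting lemmas.

\begin{proof}[Proof of Lemma \ref{large}]
Suppose that every pair not contained in $X$ is an edge of some $G_i$. Let $x=|X|$ and $y=|Y|$, so that $y\geq2q-1$.

If $x>\kappa$, we first enlarge $G_2$ and $G_3$. In this case $y\leq N-h-1=3q-3$. For $i=2,3$, let $H_i$ be the set of vertices of $X$ with degree at least $q$ in $G_i$. Then $H_2\cup H_3=X$, and $|H_i|\leq h-1$ by Lemma \ref{heavy}. Let $R_2=X\setminus H_3$, $R_3=X\setminus H_2$ and $\mu=y-2q+2$. Every vertex of $R_i$ has degree at least $y-q+1=\frac12(y+\mu)\geq q$ in $G_i$. Also
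\[
|R_i|+\mu\geq N-h-2q+3=q+1.
\]
By Lemma \ref{clique}, we may make $R_i$ complete in $G_i$. The sets $R_2$ and $R_3$ are disjoint, and they contain all but at most $2h-2-x$ vertices of $X$. If $x\leq\kappa$, we leave the graphs unchanged.

Apply Theorem \ref{structure} to $G_2$ and $G_3$, and let $U=V\setminus(S_2\cup S_3)$. Write
\[
|U\cap X|=b,\qquad|U\cap Y|=\ell+\epsilon,\qquad z=b+\epsilon.
\]
Then $b\leq\ell$, $z\leq2\kappa$ and $\epsilon\leq y-\ell\leq q-1\leq\kappa$. Let $\phi$ be the number of added edges inside $U$. If $b>\kappa$, then $|(R_2\cup R_3)\cap U|\geq2(b-h+1)$, and so
\begin{equation}\label{phi}
\phi\geq2\binom{b-h+1}2\geq(b-\kappa)^2.
\end{equation}

All $b(\ell+\epsilon)$ pairs between $U\cap X$ and $U\cap Y$ are edges of $G_2$ or $G_3$. By Theorem \ref{FS} applied to $G_1$, so are at least $\ell\epsilon_+$ pairs inside $U\cap Y$. Therefore
\[
e(G_2[U])+e(G_3[U])\geq b(\ell+\epsilon)+\ell\epsilon_++\phi\geq\ell z+b\epsilon_++\phi.
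\]
By Corollary \ref{count}(iii), we must have $b\epsilon_++\phi<(z-\kappa)_+^2$.

This is impossible. If $b\leq\kappa$, then $(z-\kappa)_+\leq\min\{b,\epsilon_+\}$. If $b>\kappa$ and $\epsilon\leq0$, we use \eqref{phi}. If $b>\kappa$ and $\epsilon>0$, then by \eqref{phi}
\[
(z-\kappa)^2=(b-\kappa)^2+\epsilon(b+z-2\kappa)\leq\phi+b\epsilon.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{small}]
Suppose that every pair is contained in some $X_i$ or is an edge of some $G_i$. Apply Theorem \ref{structure} to all three graphs. The graphs are edge-disjoint and $2(\ell+1)>N-1$, so the sets $S_i$ are disjoint by (a). Let $U=V\setminus(S_1\cup S_2\cup S_3)$, and write
\[
s_i=|S_i|,\qquad|U|=\ell+z,\qquad\beta_i=|U\cap X_i|.
\]
We may assume that $\beta_1\geq\beta_2\geq\beta_3$. Note that $\beta_1\leq q-1\leq\frac12\ell$. Let $\eta=z-\beta_1$.

We first show that $\eta+s_1>0$. The set $V\setminus(S_2\cup S_3)$ has $\beta_1$ vertices in $X_1$ and $\ell+\eta+s_1$ vertices outside $X_1$. All pairs between these two parts are edges of $G_2$ or $G_3$. If $\eta+s_1\leq0$, then Corollary \ref{count}(iii) gives
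\[
\beta_1(\ell+\eta+s_1)<\ell(\beta_1+\eta+s_1),
\]
which is false since $\beta_1\leq\ell$.

Next we derive our main inequality. Choose sets $S_i'\subseteq S_i$ of orders $t_i$, to be specified below. We count the pairs inside $U$ that are contained in no $X_i$, together with the pairs between $U\cap X_i$ and $S_i'$ for each $i$. A pair of the second type is contained in none of $X_1,X_2,X_3$, and is not an edge of $G_i$. So each counted pair is, for some $k$, an edge of $G_k$ inside $U\cup\bigcup_{i\neq k}S_i'$. This set has at most $\ell+z_k$ vertices in $G_k$, where, with $\epsilon=\eta+t_1$,
\[
z_1=\eta+t_2+t_3,\qquad z_2=\beta_1+\epsilon-\beta_2+t_3,\qquad z_3=\beta_1+\epsilon-\beta_3+t_2.
\]
Writing $f_k=f(j_k,z_k)$, we deduce from Corollary \ref{count}(i) that
\[
\binom{\ell+z}2-\sum_i\binom{\beta_i}2+\sum_i\beta_it_i\leq\sum_i(\ell\rho_i+\lambda_i+f_i).
\]
Since $s_1+s_2+s_3=\ell+\theta-z$, we have $\ell\sum_i\rho_i=\binom\ell2+\ell z-\ell(1+\theta)$. Also $\binom z2-\binom{\beta_1}2+\beta_1t_1=\beta_1\epsilon+\binom\eta2$, and $\lambda_2+\lambda_3\leq\ell-1+\theta$. Substituting, we obtain
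\begin{equation}\label{key}
1+\theta(\ell-1)+\beta_1\epsilon+\binom\eta2+\beta_2t_2+\beta_3t_3\leq\lambda_1+f_1+\sum_{i=2}^3\left(\binom{\beta_i}2+f_i\right).
\end{equation}
Moreover, if $t_2=t_3=0$, then for $i=2,3$
\begin{equation}\label{merge}
\binom{\beta_i}2+f_i\leq\tfrac12\beta_i^2+\tfrac12(\beta_1+\epsilon-\kappa-\beta_i)_+^2\leq\tfrac12\left(\max\{\beta_i,\beta_1+\epsilon-\kappa\}\right)^2.
\end{equation}
We now choose the $t_i$ so as to contradict \eqref{key}. There are three cases.

\medskip
\noindent\emph{Case 1: $\eta>\kappa$.} Take $t_1=t_2=t_3=0$, and let $\xi=\eta-\kappa$. Then $\beta_1+\xi=z-\kappa\leq\kappa-1+\theta$. By \eqref{merge}, the right-hand side of \eqref{key} is at most
\[
\tfrac12\ell+\tfrac12\xi^2+(\beta_1+\xi)^2\leq\tfrac12\ell+\tfrac12\xi^2+\kappa\beta_1+(\kappa-1+\theta)\xi.
\]
The left-hand side exceeds this last expression by
\[
\tfrac12(\kappa^2-3\kappa+3+\xi)+\theta(\ell-1-\xi)+\beta_1\xi,
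\]
which is positive, as $0<\xi\leq\kappa\leq\ell-1$.

\medskip
\noindent\emph{Case 2: $\eta\leq\kappa$ and $\eta+s_1\geq\beta_2$.} Take $t_1=(\beta_2-\eta)_+$ and $t_2=t_3=0$, so that $\beta_2\leq\epsilon\leq\kappa$. By Corollary \ref{count}(ii), $\lambda_1+f_1\leq(\eta-1)_+\leq\binom\eta2$. The maximum in \eqref{merge} is at most $\min\{\beta_1,\epsilon\}$, so the sum in \eqref{key} is at most $\beta_1\epsilon$. Thus \eqref{key} fails.

\medskip
\noindent\emph{Case 3: $0<\eta+s_1<\beta_2$.} Take $t_1=s_1$, so that $0<\epsilon<\beta_2$. We have
\begin{equation}\label{s23}
s_2+s_3=\ell+\theta-\beta_1-\epsilon\geq\beta_2-\epsilon.
\end{equation}
We may therefore take $t_2=\min\{s_2,\beta_2-\epsilon\}$ and $t_3=\beta_2-\epsilon-t_2$. Let
\[
a=\beta_2-\beta_3,\qquad t=t_3-\beta_3,\qquad j=j_3.
\]
As $z_1\leq\beta_2$ and $N-|G_1|\geq\beta_2$, Corollary \ref{count}(ii) gives $\lambda_1+f_1\leq\frac12\beta_2$. As $z_2=\beta_1-t_2\leq\kappa$, we have $f_2\leq0$. Also $\beta_1\epsilon+\beta_2t_2+\beta_3t_3\geq\beta_2^2-at_3$. Hence \eqref{key} gives
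\[
f_3>\tfrac12(\beta_2^2-\beta_3^2)-at_3=\tfrac12a^2-at.
\]
On the other hand, $z_3=\beta_1+a-t_3\leq\kappa+a-t_3$. Thus
\begin{equation}\label{last}
j(a-t_3)-\tfrac12j^2>\tfrac12a^2-at.
\end{equation}
The left-hand side is at most $\frac12a^2$, so $t>0$. In particular $t_3>0$, and so $t_2=s_2$. Let $\gamma=\kappa-\beta_1\geq\frac12$. It follows from \eqref{s23} that
\[
\rho_3=\kappa-1-s_3=\beta_2-t_3-\gamma-\theta.
\]

All pairs between $U\cap X_1$ and $U\cap X_2$ are edges of $G_3-S_3$. A tree contains at most $\beta_1+\beta_2\leq\ell$ of them. So Theorem \ref{structure}(b) gives
\[
\beta_1\beta_2\leq\ell\rho_3-\tfrac12\ell j+\tfrac12\ell.
\]
Since $\beta_1=\frac12\ell-(\gamma-\frac12)$ and $\beta_2\leq\frac12\ell$, we also have $\beta_1\beta_2\geq\frac12\ell(\beta_2-\gamma+\frac12)$. Combining the two bounds,
\[
j\leq2\rho_3-\beta_2+\gamma+\tfrac12\leq\beta_2-2t_3\leq a-2t.
\]
The function $j(a-t)-\frac12j^2$ increases for $j\leq a-t$, and $t\leq t_3$. So the left-hand side of \eqref{last} is at most
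\[
(a-2t)(a-t)-\tfrac12(a-2t)^2=\tfrac12a^2-at.
\]
This contradicts \eqref{last}, and completes the proof.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Theorem \ref{main} can be read as a statement about two colours, in the spirit of \cite{SW}. If $G$ has order $2n-1$ and its complement has no $P_n$, then every $2$-edge colouring of $G$ contains a monochromatic $P_n$. It is natural to ask whether the same method can remove the assumption of large order from the results under minimum degree conditions, beginning with the path conjecture of Schelp (see \cite{BKLL}).

\begin{prob}
Is it true for every $m$ that each $2$-edge colouring of a graph of order $3m-1$ and minimum degree greater than $\frac34(3m-1)$ contains a monochromatic $P_{2m}$?
\end{prob}

Benevides and Skokan \cite{BS} proved that the three-colour Ramsey number of the cycle $C_{2m}$ is $4m$ for large $m$, and Dzido conjectured this for all $m\geq3$ (see \cite{DDR}). Our method controls only the length of a longest path, so a first step would be the following.

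\begin{prob}
Does every $3$-edge colouring of $K_{4m}$, where $m\geq3$, contain a monochromatic cycle of length at least $2m$?
\end{prob}

Finally, we do not know whether the trees in Theorem \ref{structure} are really needed.

\begin{prob}
Does every connected $P_{\ell+1}$-free graph $G$ with $|G|\leq2\ell$ have a set $S$ such that $e(G-S)+\ell|S|<\frac12\ell^2$?
\end{prob}

Corollary \ref{count}(i) gives a positive answer when $|G|\leq\frac32\ell+1$.

\end{document}
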